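\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}
\usepackage[shortlabels]{enumitem}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\Ss}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\title{Recognizing $\X$-clusters by Their Poisson Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a set of $\X$-variables lies in one $\X$-cluster, after inverting some of its elements, if and only if its elements are pairwise log-canonical, and we determine which inversions are needed. The result holds for every skew-symmetrizable exchange matrix. For pairs of $\X$-variables of the Grassmannians $\Gr(4,s)$ it proves a conjecture of Golden, McLeod, Spradlin and Volovich. We deduce that the set of $\X$-variables determines the $\X$-seeds, up to reversal. We also give a Poisson criterion for a ratio of products of cluster variables to be an $\X$-variable.
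\end{abstract}

\section{Introduction}

A seed of a cluster algebra carries two systems of coordinates. The first consists of the cluster variables of Fomin and Zelevinsky \cite{FZ1}, here called $\A$-variables. The second consists of the $\X$-variables, which are coordinates on a Poisson variety \cite{GSV, FG}. Any two members $x,y$ of one $\X$-cluster are \emph{log-canonical}, meaning that $\{\log x,\log y\}=\{x,y\}/xy$ is a constant. The $\X$-variables of $\Gr(4,s)$ appear as arguments of polylogarithms in scattering amplitudes \cite{GGSVV}, and the structure of these amplitudes depends on which of them share a cluster. For $s\geq 8$ there are infinitely many clusters, so this cannot be decided by listing them.

Golden and Spradlin \cite{GS} decide it by computing the Poisson bracket, on the assumption that log-canonical $\X$-variables always share a cluster. Golden, McLeod, Spradlin and Volovich \cite[Section 2.1 and footnote 3]{GMSV} make the assumption precise: if $\{\log x,\log y\}$ is an integer, then one of the four pairs $(x^{\pm1},y^{\pm1})$ should lie in an $\X$-cluster. They note that this can be checked by enumeration for $s\leq 7$, and that it is a conjecture for $s\geq 8$. They also conjecture the analogous statement for $\A$-variables, which was proved by Cao \cite{Cao}. Cao's theorem does not settle the question for $\X$-variables, because an $\X$-variable is a ratio of several $\A$-variables and belongs to only some of the seeds that contain them.

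We close this gap with an idea of Sherman-Bennett \cite{SB}. She showed that in classical finite types an $\X$-variable is the same thing as a quadrilateral with a chosen diagonal. Flips away from the quadrilateral leave the variable unchanged, and the quadrilateral can be read from the zeros and poles of the variable. Cao, Keller and Qin \cite{CKQ} extended the resulting bijection between $\X$-variables and exchangeable pairs to all types. We use the zeros and poles to compare two different quadrilaterals, and show that log-canonicity forces them into a common seed.

Throughout, $\X$-seed patterns have skew-symmetrizable exchange matrices and algebraically independent $\X$-clusters. The word ``commute'' refers to the Poisson bracket.

\begin{thm}\label{main}
Let $Y$ be a set of $\X$-variables, no two of which are inverse to each other. There are signs $\epsilon_y=\pm1$ such that $\{y^{\epsilon_y}:y\in Y\}$ is contained in an $\X$-cluster if and only if the elements of $Y$ are pairwise log-canonical. In that case $\epsilon_y$ is uniquely determined whenever $y$ fails to commute with some element of $Y$, and the remaining signs may be prescribed arbitrarily.
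\end{thm}

The conjecture of \cite{GMSV} is the case of two variables in $\Gr(4,s)$. Our second result dispenses with the bracket. The \emph{opposite} of an $\X$-seed pattern is obtained by replacing each seed $(\mathbf x,B)$ with $(\mathbf x^{-1},-B)$; it has the same $\X$-variables.

\begin{thm}\label{unistructural}
Let $\Ss$ and $\Ss'$ be $\X$-seed patterns in the same field with the same set of $\X$-variables. If the exchange matrices of $\Ss$ are indecomposable, then $\Ss$ has the same seeds, up to relabeling, as $\Ss'$ or as the opposite of $\Ss'$.
\end{thm}

The counterpart for $\A$-variables is the unistructurality conjecture of Assem, Schiffler and Shramchenko \cite{ASS}, proved by Cao and Li \cite{CL2}.

Finally, we ask how to recognize a single $\X$-variable. Golden, Paulos, Spradlin and Volovich \cite[Section 2.3]{GPSV} use an empirical rule in $\Gr(4,s)$: a positive ratio $R$ of products of $\A$-variables is accepted as an $\X$-variable if $1+R$ is also such a ratio. One further bracket turns this rule into a theorem, valid in every type. (Monomials are defined in Section \ref{sec:compat}.)

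\begin{thm}\label{test}
Let $M$ and $N$ be monomials with no $\A$-variable in common. Suppose that $M/N$ is not constant and that $1+M/N$ is a Laurent monomial. Then $M/N$ is an $\X$-variable if and only if $\{M,N\}=0$.
\end{thm}

The bracket condition cannot be dropped in type $B_2$ (Example \ref{ex:B2}). We do not decide whether it can be dropped for Grassmannians.

\section{Seed Patterns}

Our conventions are those of \cite{FZ4}.

\subsection{Seeds and Mutation}

A \emph{seed} is a pair $\Sigma=(\mathbf a,\tilde B)$. Here $\mathbf a=(a_1,\dots,a_m)$ is a tuple of algebraically independent generators of a field $\mathcal F$ over $\QQ$, and $\tilde B=(b_{ij})$ is an $m\times n$ integer matrix. Its top $n\times n$ block $B$ is skew-symmetrizable: we fix positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$. The elements $a_1,\dots,a_n$ are the \emph{$\A$-variables} of $\Sigma$, and $a_{n+1},\dots,a_m$ are \emph{frozen}. For $k\leq n$ put
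\[
M_k=\prod_{b_{ik}>0}a_i^{b_{ik}},\qquad N_k=\prod_{b_{ik}<0}a_i^{-b_{ik}},\qquad x_k=\frac{M_k}{N_k}.
\]
The $x_k$ are the \emph{$\X$-variables} of $\Sigma$, and together they form its \emph{$\X$-cluster}. We say that $x_k$ is \emph{attached} to $a_k$.

The mutation $\mu_k$ replaces $a_k$ by $a_k'=(M_k+N_k)/a_k$. It changes the signs of row $k$ and column $k$ of $\tilde B$, and adds $b_{ik}|b_{kj}|$ to $b_{ij}$ whenever $b_{ik}b_{kj}>0$. By \cite[Proposition 3.9]{FZ4}, the $\X$-variables change by the rule
\begin{equation}\label{xmut}
x_k'=x_k^{-1},\qquad
x_j'=\begin{cases}x_j(1+x_k)^{-b_{kj}}&\text{if } b_{kj}\leq0,\\ x_j(1+x_k^{-1})^{-b_{kj}}&\text{if } b_{kj}\geq0\end{cases}\qquad (j\neq k).
\end{equation}
We fix a seed and consider all seeds obtained from it by mutations. The pairs $((x_1,\dots,x_n),B)$ form an \emph{$\X$-seed pattern}.

We always assume that \emph{the rows of $\tilde B$ span $\ZZ^n$}. Mutation preserves this property, since it multiplies $\tilde B$ on both sides by invertible integer matrices. The property implies that each $\X$-cluster is algebraically independent and that each column of $\tilde B$ is a primitive vector. It holds for principal coefficients, where the last $n$ rows form an identity matrix. Hence every $\X$-seed pattern with algebraically independent $\X$-clusters is isomorphic to one arising in this way, and the assumption costs nothing in Theorems \ref{main} and \ref{unistructural}.

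\subsection{Poisson Brackets}

Since $\tilde B$ has rank $n$, there is a Poisson bracket on $\mathcal F$ such that, in every seed, the numbers $\{\log a_i,\log a_j\}$ are rational constants and
\begin{equation}\label{compatible}
\{\log x_k,\log a_i\}=\begin{cases}d_k&\text{if } i=k,\\0&\text{otherwise}\end{cases}\qquad(k\leq n,\ i\leq m);
\end{equation}
see \cite{GSV} and \cite[Section 3]{BZ}. We fix one such bracket. It satisfies
\begin{equation}\label{xbracket}
\{\log x_k,\log x_j\}=d_kb_{kj},
\end{equation}
so on the field generated by the $\X$-variables it is the usual bracket of \cite{FG}. Frozen variables are log-canonical with all $\A$-variables and commute with all $\X$-variables.

\subsection{Compatibility and Factorization}\label{sec:compat}

Write $\LL_\Sigma=\QQ[a_1^{\pm1},\dots,a_m^{\pm1}]$, and let $\U=\bigcap_\Sigma\LL_\Sigma$ be the upper cluster algebra. It is closed under the bracket, because each $\LL_\Sigma$ is. Two $\A$-variables, possibly equal, are \emph{compatible} if some seed contains both. We rely on the following three results.

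\begin{thm}[\cite{FZ1, GHKK}]\label{positivity}
For every seed $\Sigma$, every $\A$-variable is an element of $\LL_\Sigma$ with nonnegative coefficients.
\end{thm}

For $\A$-variables $a$ and $u$, expand $u$ in a seed containing $a$, and let $-(a\,\|\,u)$ be the lowest exponent of $a$ in the expansion.

\begin{thm}[{\cite[Sections 6 and 7]{CL}}]\label{caoli}
\begin{enumerate}[(i)]
\item The integer $(a\,\|\,u)$ does not depend on the seed. It is $-1$ if $u=a$, it is $0$ if $u$ and $a$ are distinct and compatible, and it is positive otherwise.
\item A finite set of pairwise compatible $\A$-variables is contained in a seed.
\item Any two seeds containing a given set of $\A$-variables are joined, up to relabeling, by a sequence of mutations through seeds containing that set.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section 4.2]{CKQ}}]\label{ufd}
If $\tilde B$ has rank $n$ and primitive columns, then $\U$ is a unique factorization domain.
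\end{thm}

The next lemma is a standard consequence; compare \cite{GLS}.

\begin{lem}\label{primes}
The $\A$-variables are pairwise non-associate primes of $\U$. Those not in a seed $\Sigma$ are pairwise non-associate primes of $\LL_\Sigma$.
\end{lem}

\begin{proof}
A unit of $\LL_\Sigma$ in which $a_k$ has negative exponent, for some $k\leq n$, does not lie in $\LL_{\mu_k\Sigma}$. So the units of $\U$ involve only frozen variables. The factors of $a_k$ in $\U$ are units of $\LL_\Sigma$, so $a_k$ is irreducible in $\U$, and it is prime by Theorem \ref{ufd}. If an $\A$-variable $u$ is associate to $a_k$, then $(a_k\,\|\,u)=-1$ and $u=a_k$. The last statement holds because $\LL_\Sigma=\U[a_1^{-1},\dots,a_n^{-1}]$.
\end{proof}

A \emph{Laurent monomial} is a positive rational number times a finite product of integer powers of $\A$-variables and frozen variables. The $\A$-variables need not be compatible. It is a \emph{monomial} if the $\A$-variables have nonnegative exponents. By Lemma \ref{primes}, the exponents are determined by the element of $\mathcal F$, and a Laurent monomial lies in $\U$ exactly when it is a monomial. An $\A$-variable \emph{occurs} in a Laurent monomial if its exponent is nonzero.

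\section{Quadrilaterals}

Let $x=x_k$ be an $\X$-variable of a seed $\Sigma$. The exchange relation reads
\begin{equation}\label{oneplus}
1+x=\frac{a_ka_k'}{N_k}.
\end{equation}
Thus $a_k$ and $a_k'$ are the only $\A$-variables with positive exponent in $1+x$. By \eqref{compatible},
\begin{equation}\label{diagbracket}
\{\log x,\log a_k\}=d_k,\qquad \{\log x,\log a_k'\}=-d_k.
\end{equation}
The following notions therefore depend only on $x$, and not on $\Sigma$. (That $x$ determines $a_k$ and $a_k'$ was shown in \cite{SB} for classical types and in \cite[Section 7]{CKQ} in general.)

\begin{defn}
The \emph{quadrilateral} $q(x)$ is the set of $\A$-variables occurring in $x$. The \emph{diagonals} of $x$ are $\delta(x)=a_k$ and $\delta(x^{-1})=a_k'$.
\end{defn}

We have $q(x^{-1})=q(x)$. The elements of $q(x)$ are compatible with each other and with both diagonals, and they are distinct from the diagonals. The two diagonals are incompatible, since $(a_k\,\|\,a_k')=1$. If $x$ and $y$ occupy positions $k$ and $j$ of an $\X$-cluster, then $b_{kj}$ is the exponent of $\delta(x)$ in $y$. This entry is therefore independent of the cluster, and we denote it by $b(x,y)$.

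\begin{ex}
In type $A$, the $\A$-variables and frozen variables can be taken to be the Pl\"ucker coordinates $P_{ij}$ of the diagonals and sides of a polygon. For vertices $i<j<k<l$ there is an $\X$-variable $x$ with
\[
x=\frac{P_{il}P_{jk}}{P_{ij}P_{kl}},\qquad 1+x=\frac{P_{ik}P_{jl}}{P_{ij}P_{kl}}.
\]
Its diagonals are $P_{ik}$ and $P_{jl}$, and $q(x)$ consists of those sides of the quadrilateral $ijkl$ that are not sides of the polygon.
\end{ex}

The following is the locality principle of \cite[Section 4]{SB}. Theorem \ref{caoli}(iii) takes the place of the connectivity of flip graphs.

\begin{prop}\label{local}
If a seed contains $q(x)\cup\{\delta(x)\}$, then $x$ is its $\X$-variable attached to $\delta(x)$.
\end{prop}

\begin{proof}
Start from a seed in which $x=x_k$, and move to the given seed through seeds containing $q(x)\cup\{\delta(x)\}$. The first mutation removes some $a_j$ outside this set. So $j\neq k$ and $b_{jk}=0$, whence $b_{kj}=0$. By \eqref{xmut}, the $\X$-variable attached to $\delta(x)$ is still $x$. The same argument applies to each later mutation.
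\end{proof}

\section{Log-canonical $\X$-variables}

All three theorems rest on the following description of log-canonical pairs.

\begin{prop}\label{key}
\begin{enumerate}[(i)]
\item Let $f$ be an $\A$-variable or an $\X$-variable. If $f$ is log-canonical with a Laurent monomial $R$, then it is log-canonical with every $\A$-variable occurring in $R$.
\item Two $\A$-variables are log-canonical if and only if they are compatible.
\item An $\A$-variable $u$ is log-canonical with an $\X$-variable $x$ if and only if either $u$ is a diagonal of $x$, or $u$ is compatible with both diagonals of $x$. In the second case $u$ commutes with $x$. In both cases $u$ is compatible with every element of $q(x)$.
\item Let $M$ and $N$ be log-canonical monomials with no $\A$-variable in common. Then every $\A$-variable occurring in $M$ is compatible with every $\A$-variable occurring in $N$.
\end{enumerate}
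\end{prop}

Part (ii) is Cao's theorem \cite{Cao}, and part (iv) extends it to products. The proposition is proved in Section \ref{sec:proof}, independently of the rest of this section.

\subsection{Assembling a cluster}

\begin{proof}[Proof of Theorem \ref{main}]
Log-canonicity is necessary by \eqref{xbracket}. Suppose conversely that the elements of $Y$ are pairwise log-canonical. We may assume that $Y$ is finite, since the finite case shows that no finite subset of $Y$ has more than $n$ elements. Let
\[
Q=\bigcup_{y\in Y}q(y).
\]
By Proposition \ref{key}(i), every $x\in Y$ is log-canonical with every $u\in Q$. Proposition \ref{key}(iii) then gives the following.
\begin{quote}
$(*)$ Every $u\in Q$ is compatible with all of $q(x)$. Either $u$ is a diagonal of $x$, or $u$ commutes with $x$ and is compatible with both diagonals of $x$.
\end{quote}
In particular the elements of $Q$ are pairwise compatible. So $Q$ contains at most one diagonal of each $x\in Y$. Call $x$ \emph{anchored} if $Q$ contains one of its diagonals.

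For $y\in Y$, the number $\{\log x,\log y\}$ is the sum of the numbers $\{\log x,\log u\}$ over $u\in q(y)$, weighted by the exponents of the $u$ in $y$. By $(*)$ and \eqref{diagbracket}, a term is nonzero exactly when $u$ is a diagonal of $x$, and there is at most one such term. Hence $x$ is anchored if and only if it fails to commute with some element of $Y$.

If $x$ and $y$ do not commute and $x^\epsilon,y^\eta$ share an $\X$-cluster, then $b(x^\epsilon,y^\eta)\neq0$, so $\delta(x^\epsilon)\in q(y)$. For an anchored $x$, the only possible sign is therefore the one determined by
\begin{equation}\label{signrule}
\delta(x^{\epsilon_x})\in Q.
\end{equation}
Choose these signs for the anchored elements and arbitrary signs for the others. Replace each $x$ by $x^{\epsilon_x}$; this does not change $Q$. We claim that the elements of
\[
Q^+=Q\cup\{\delta(x):x\in Y\}
\]
are pairwise compatible.

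Each $\delta(x)$ is compatible with all of $Q$. Indeed, if $x$ is anchored then $\delta(x)\in Q$, and otherwise this follows from $(*)$. It remains to compare $\delta(x)$ and $\delta(y)$ for distinct $x,y\in Y$, neither of them anchored. Such $x$ and $y$ commute, so $x$ commutes with $1+y$. By \eqref{oneplus} and Proposition \ref{key}(i), $x$ is log-canonical with $\delta(y)$. Suppose that $\delta(y)$ were a diagonal of $x$, say $\delta(y)=\delta(x^\epsilon)$. By Theorem \ref{caoli}(ii), some seed contains $Q\cup\{\delta(y)\}$. By Proposition \ref{local}, both $y$ and $x^\epsilon$ are attached to $\delta(y)$ in that seed. Then $y=x^{\epsilon}$, contrary to the hypothesis on $Y$. So $\delta(y)$ is not a diagonal of $x$, and it is compatible with $\delta(x)$ by Proposition \ref{key}(iii). This proves the claim.

By Theorem \ref{caoli}(ii), some seed contains $Q^+$. By Proposition \ref{local}, every element of $Y$ is an $\X$-variable of that seed.
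\end{proof}

\subsection{Recovering the seeds}

We first show that a nonzero entry of an exchange matrix can be detected from the set of $\X$-variables alone.

\begin{lem}\label{edge}
Let $x$ and $y$ be $\X$-variables and let $e$ be a positive integer. If $z=y(1+x)^e$ is an $\X$-variable, then for some sign $\epsilon$ the variables $x^\epsilon,y^\epsilon$ share an $\X$-cluster and $b(x^\epsilon,y^\epsilon)=-\epsilon e$.
\end{lem}

\begin{proof}
By \eqref{oneplus}, each diagonal of $x$ occurs in $y$ or in $z$. Neither $y$ nor $z$ involves both, since the diagonals are incompatible. So one diagonal occurs only in $y$, with exponent $-e$, and the other occurs only in $z$. Every other $u\in q(y)$ lies in $q(x)$ or in $q(z)$. In both cases $u$ is compatible with both diagonals, so it commutes with $x$ by Proposition \ref{key}(iii). By \eqref{diagbracket}, $\{\log x,\log y\}$ is a nonzero constant.

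Theorem \ref{main} now gives signs $\epsilon,\eta$ such that $x^\epsilon$ and $y^\eta$ share an $\X$-cluster. By \eqref{signrule}, $\delta(x^\epsilon)$ is the diagonal occurring in $y$, so $b(x^\epsilon,y^\eta)=-\eta e$. By \eqref{xmut}, mutation at $x^\epsilon$ turns $y^\eta$ into $\bigl(y(1+x^{\epsilon\eta})^e\bigr)^\eta$.

If $\epsilon\neq\eta$, it follows that $w=y(1+x^{-1})^e=zx^{-e}$ is an $\X$-variable. The variables $x,z,w$ are distinct and pairwise log-canonical. No two of them are inverse, because $\{\log x,\log z\}=\{\log x,\log w\}\neq0$. By Theorem \ref{main} they are algebraically independent, which contradicts $w=zx^{-e}$. Hence $\epsilon=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unistructural}]
The two patterns have the same rank, namely the transcendence degree of the field generated by their $\X$-variables. In this proof, ``commute'' and ``log-canonical'' refer to the bracket of $\Ss'$, and $b'$ denotes the entries of its exchange matrices. Let $(\mathbf x,B)$ be any seed of $\Ss$, and call $k$ and $j$ \emph{adjacent} if $b_{kj}\neq0$.

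If $b_{kj}=-e<0$, then $x_j(1+x_k)^e$ is an $\X$-variable by \eqref{xmut}. If $b_{kj}=e>0$, then $x_j^{-1}(1+x_k^{-1})^e$ is one. In either case we may apply Lemma \ref{edge} to $\Ss'$. For adjacent $k,j$ we obtain a sign $\epsilon$ such that $x_k^\epsilon,x_j^\epsilon$ share an $\X$-cluster of $\Ss'$ and
\begin{equation}\label{matched}
b'(x_k^\epsilon,x_j^\epsilon)=\epsilon\, b_{kj}.
\end{equation}
In particular, $x_k$ and $x_j$ are log-canonical and do not commute.

Let $J$ be a set of indices that is connected under adjacency, and suppose that $x_k$ and $x_j$ commute for all nonadjacent $k,j\in J$. Theorem \ref{main} places suitable $x_j^{\epsilon_j}$, $j\in J$, in one $\X$-cluster of $\Ss'$. The signs for a noncommuting pair are unique, so \eqref{matched} shows that $\epsilon_k=\epsilon_j$ for adjacent $k,j$. Thus all the signs agree. We conclude:
\begin{quote}
$(**)$ For such $J$, the variables $(x_j)_{j\in J}$ and the matrix $(b_{kj})_{k,j\in J}$ form part of a seed of $\Ss'$ or of its opposite.
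\end{quote}

The theorem is the case $J=\{1,\dots,n\}$ of $(**)$. So it suffices to prove that, in every seed of $\Ss$, the variables at the two ends of an induced path of length $r\geq2$ commute. Number the indices along the path $0,1,\dots,r$, and use induction on $r$.

Mutation at $0$ inverts $x_0$, fixes $x_r$, changes the sign of $b_{01}$, and preserves the induced path. We may therefore assume $b_{01}b_{12}>0$. Now mutate at $1$, and denote the new variables by $\tilde x_i$. The indices $0$ and $2$ become adjacent.

If $r=2$, then $0,1,2$ are pairwise adjacent in the new seed, so $(**)$ applies to them. Mutating back at $1$ in the seed given by $(**)$, we find $x_0$ and $x_2$ in one seed of $\Ss'$ or its opposite, with exchange matrix entry $0$. Hence they commute.

If $r\geq3$, then $\tilde x_r=x_r$, and $0,2,\dots,r$ is an induced path in the new seed. By induction, $x_r$ commutes with $\tilde x_0$. Applying the induction hypothesis to the path $1,\dots,r$ in the old seed shows that $x_r$ also commutes with $x_1$. Since $x_0$ is a rational function of $\tilde x_0$ and $x_1$, it commutes with $x_r$.
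\end{proof}

\subsection{Three-term relations}

\begin{proof}[Proof of Theorem \ref{test}]
If $x=M/N$ is an $\X$-variable, then the $\A$-variables occurring in $N$ lie in $q(x)$. By \eqref{compatible}, $\{\log M,\log N\}=\{\log x,\log N\}=0$.

Conversely, assume $\{M,N\}=0$ and put $L=M+N$. This is a Laurent monomial lying in $\U$, so it is a monomial. A prime dividing two of $L,M,N$ divides the third, so no two of them have an $\A$-variable in common. They commute pairwise. By Proposition \ref{key}(iv), $\A$-variables occurring in different members of this triple are compatible.

Let $u$ be an $\A$-variable occurring in $M$. Then $u$ is log-canonical with $L$. Expand $L$ in a seed containing $u$. Each term is an eigenvector of $\{\log u,-\}$, and so all terms have the same eigenvalue. By Theorem \ref{positivity}, there is no cancellation in the sum $M+N$, so every term of $M$ has this eigenvalue too. Thus $u$ is log-canonical with $M$. By Proposition \ref{key}(i) and (ii), $u$ is compatible with every $\A$-variable occurring in $M$. The same argument applies to $N$.

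Some $\A$-variable $a$ occurs in $L$. Otherwise the expansion of $L$ would be a single term, and positivity would make $M/N$ constant. By Theorem \ref{caoli}(ii), there is a seed $\Sigma$ containing $a=a_k$ and all $\A$-variables occurring in $MN$. In this seed, $M/N$ is a positive constant times a product of powers of the $a_i$ with $i\neq k$.

Since $a_k$ divides $L$ in $\U$, the binomial $M_k+N_k=a_ka_k'$ divides $M+N$ in $\LL_{\mu_k\Sigma}$. Column $k$ of $\tilde B$ is primitive, so $x_k$ is part of a basis of the free abelian group generated by the $a_i$ with $i\neq k$. Write $M/N$ in this basis. It becomes $-1$ when we set $x_k=-1$, so $M/N=x_k^e$ with $e$ odd. After exchanging $M$ and $N$ if necessary, we have $e>0$.

Now $a_k'$ divides $L=N(1+x_k^e)$ in $\LL_\Sigma$, so $a_k'$ occurs in $L$ by Lemma \ref{primes}. Therefore
\[
\frac{L}{a_ka_k'}=\frac{N}{N_k}\left(1-x_k+x_k^2-\cdots+x_k^{e-1}\right)
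\]
is a monomial. Its expansion in $\Sigma$ has nonnegative coefficients, which forces $e=1$. The set of $\X$-variables is closed under inversion, so the original ratio is an $\X$-variable.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:proof}

We use the following notation for a seed $\Sigma$ and an index $k\leq n$. Put $a=a_k$, $a'=a_k'$ and $P=M_k+N_k$, and let $\LL^\circ$ be the Laurent polynomial ring over $\QQ$ in the $a_i$ with $i\neq k$. An element $g\in\U$ has expansions
\begin{equation}\label{twoexp}
g=\sum_j c_j\,a^j=\sum_j c_jP^j\,(a')^{-j},\qquad c_j\in\LL^\circ,
\end{equation}
in $\Sigma$ and $\mu_k\Sigma$ respectively. Since $g\in\LL_{\mu_k\Sigma}$, we have $c_jP^j\in\LL^\circ$ for all $j$.

\subsection{Factors of a Laurent monomial}

Let $f$ be an $\A$-variable or $\X$-variable of $\Sigma$. The derivation $E_f=\{\log f,-\}$ multiplies each $a_i$ by a rational constant. It therefore defines a $\QQ$-grading of $\LL_\Sigma$, whose nonzero homogeneous elements are exactly the nonzero elements log-canonical with $f$. We record that
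\begin{equation}\label{divides}
\text{if } 0\neq g\in\LL_\Sigma \text{ divides } E_f(g), \text{ then } g \text{ is log-canonical with } f.
\end{equation}
Indeed, write $E_f(g)=hg$ with $h\in\LL_\Sigma$. The Newton polytope of $E_f(g)$ is contained in that of $g$. If $h\neq0$, it is also the Minkowski sum of the Newton polytopes of $h$ and $g$. So $h$ is constant.

Suppose that $f$ is log-canonical with a Laurent monomial $R$, and let $e_u$ be the exponent of $u$ in $R$. Then $\sum_u e_uE_f(u)/u$ is constant. If $u$ lies in $\Sigma$, it is log-canonical with $f$. If $u$ does not lie in $\Sigma$ and $e_u\neq0$, then $u$ is a prime of $\LL_\Sigma$ that divides none of the other denominators in the sum. So $u$ divides $E_f(u)$, and \eqref{divides} applies. This proves (i).

\subsection{Two $\A$-variables}

Compatible $\A$-variables are log-canonical by the choice of the bracket. Conversely, let $u$ be log-canonical with $a=a_k$, and suppose that $e=(a\,\|\,u)$ is positive. Expand $g=u$ as in \eqref{twoexp}. The coefficient $c_{-e}$ is nonzero, homogeneous for the grading defined by $E_a$, and divisible by $P$. Factors of a nonzero homogeneous element are homogeneous. But $P$ is not homogeneous, because the degrees of $M_k$ and $N_k$ differ by $\{\log a,\log x_k\}=-d_k$. This contradiction shows that $e\leq0$, and (ii) follows from Theorem \ref{caoli}(i).

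\subsection{An $\A$-variable and an $\X$-variable}

Let $x=x_k$. By \eqref{compatible}, $E_x=d_k\,a\,\partial/\partial a$ on $\LL_\Sigma$. Expand $g=u$ as in \eqref{twoexp}. Then $u$ is log-canonical with $x$ if and only if exactly one coefficient $c_j$ is nonzero, and in that case $\{\log x,\log u\}=jd_k$. On the other hand, \eqref{twoexp} shows that
\[
(a\,\|\,u)=-\min\{j:c_j\neq0\},\qquad (a'\,\|\,u)=\max\{j:c_j\neq0\}.
\]
So $u$ is log-canonical with $x$ if and only if $(a\,\|\,u)+(a'\,\|\,u)=0$. Both numbers are at least $-1$, so this pair must be $(-1,1)$, $(1,-1)$ or $(0,0)$. By Theorem \ref{caoli}(i), these cases occur exactly when $u=a$, when $u=a'$, and when $u$ is compatible with both. In the last case $j=0$, so $u$ commutes with $x$.

It remains to show that $u$ is compatible with every element of $q(x)$. This is clear if $u$ is a diagonal or lies in $q(x)$, so assume neither holds. Fix a seed containing $u$, and let $\nu(g)$ be the lowest exponent of $u$ in the expansion of $g$. Since $u$ is compatible with $a$ and $a'$ and distinct from them, $\nu(aa')=0$. By positivity,
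\[
\min\{\nu(M_k),\nu(N_k)\}=\nu(M_k+N_k)=0.
\]
The function $\nu$ is additive on products and vanishes on frozen variables. Also $\nu(v)=-(u\,\|\,v)\leq0$ for each $v\in q(x)$. Hence $\nu(v)=0$ for all $v\in q(x)$. This proves (iii).

\subsection{Two monomials}

We study the bracket along the zero set of $a$. Since column $k$ is primitive, $\mathcal O=\LL^\circ/(P)=\LL^\circ/(1+x_k)$ is a Laurent polynomial ring, and in particular a domain. Let
\[
\rho:\LL_{\mu_k\Sigma}=\LL^\circ[(a')^{\pm1}]\longrightarrow\mathcal O[(a')^{\pm1}]
\]
be reduction modulo $P$. Its kernel is generated by $a=P/a'$. By Lemma \ref{primes}, an element of $\U$ lies in this kernel exactly when it lies in $a\U$. By \eqref{twoexp}, $\rho(\U)$ is contained in the \emph{polynomial} ring $\mathcal O[a']$.

For $i\neq k$, the bracket $\{a,a_i\}$ is a multiple of $a$. Moreover $\{a,a'\}=E_a(P)=\alpha M_k+\beta N_k$ for constants with $\alpha-\beta=-d_k$. Since $\rho(N_k)=-\rho(M_k)$, the Leibniz rule gives
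\[
\rho(\{a,g\})=-d_k\,\rho(M_k)\,\frac{d\rho(g)}{da'}\qquad(g\in\U).
\]
Consequently, for $g\in\U$,
\begin{equation}\label{degreezero}
\{a,g\}\in a\U\quad\text{if and only if}\quad\rho(g)\in\mathcal O.
\end{equation}

Now let $M$ and $N$ be as in (iv). Take for $a$ any $\A$-variable occurring in $M$, and let $e_v$ be the exponent of $v$ in $M$. Log-canonicity says that $\sum_v e_v\{v,N\}/v$ is a constant multiple of $N$. All the numerators lie in $\U$, and the prime $a$ divides none of the other denominators. Thus $\{a,N\}\in a\U$, and $\rho(N)$ has degree $0$ in $a'$ by \eqref{degreezero}.

Let $u$ be an $\A$-variable occurring in $N$. The polynomial $\rho(N)$ is nonzero because $a$ does not occur in $N$, and it is divisible by $\rho(u)$ in $\mathcal O[a']$. So $\rho(u)$ has degree $0$ as well, and $\{a,u\}\in a\U$ by \eqref{degreezero}. In the Laurent ring of a seed containing $u$, it follows that $a$ divides $E_u(a)=\{u,a\}/u$. By \eqref{divides}, $a$ and $u$ are log-canonical, and by (ii) they are compatible. This proves (iv) and completes the proof of Proposition \ref{key}. \qed

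\section{Corollaries and Conjectures}

Consider the cluster structure on $\Gr(r,s)$ \cite{Scott}. In the standard seed, the mutable vertices are the points $(i,j)$ of a grid. The rows of $\tilde B$ indexed by the points $(i+1,j+1)$ form a triangular matrix with diagonal entries $\pm1$, so our assumption on $\tilde B$ holds. The matrix $B$ is skew-symmetric, and we take all $d_i=1$. The Sklyanin bracket satisfies \eqref{compatible} up to an overall sign \cite{GSV}, \cite[Section 2.3]{GMSV}. So all three theorems apply, and Theorem \ref{main} gives the conjecture of \cite{GMSV}.

\begin{cor}
Let $x$ and $y$ be $\X$-variables of $\Gr(r,s)$. One of the four pairs $(x^{\pm1},y^{\pm1})$ lies in an $\X$-cluster if and only if $\{\log x,\log y\}$ is an integer. If this integer is nonzero, exactly one of the four pairs does.
\end{cor}

As observed in \cite[footnote 3]{GMSV}, the bracket of $x$ and $y$ alone does not identify the correct pair. Rule \eqref{signrule} does. Factor $1+x$ to find the two diagonals of $x$, and let $u$ be the one that occurs in $y$. Keep $x$ if $\{\log x,\log u\}>0$, and invert it otherwise. Then do the same with the roles of $x$ and $y$ exchanged.

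Commuting pairs of $\X$-variables were related to square faces of the exchange graph in \cite{GGSVV}; see also \cite[Section 4]{GPSV}. By Theorem \ref{main} and \eqref{xbracket}, the relation holds in every type and every dimension.

\begin{cor}
Any $r$ distinct pairwise commuting $\X$-variables, no two of them inverse, lie in one seed, and the corresponding $r\times r$ submatrix of $B$ is zero. The mutations in these directions span an $r$-dimensional cube in the exchange graph.
\end{cor}

Applying Theorem \ref{unistructural} to the image of a pattern under a field automorphism gives the following.

\begin{cor}
Let $\Ss$ be an $\X$-seed pattern with indecomposable exchange matrices. An automorphism of the field generated by its $\X$-variables permutes those variables if and only if it carries the seeds of $\Ss$ to the seeds of $\Ss$ or to those of the opposite pattern, up to relabeling.
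\end{cor}

We end with the role of the bracket in Theorem \ref{test}.

\begin{ex}\label{ex:B2}
Take the type $B_2$ matrix with $b_{12}=1$ and $b_{21}=-2$, and principal coefficients $p_1,p_2$. The mutations $\mu_2$, $\mu_1$ and $\mu_2\mu_1$ produce $\A$-variables $u,v,w$ with
\[
a_2u=1+p_2a_1,\qquad a_1v=p_1+a_2^2,\qquad a_2w=p_1p_2+v.
\]
These relations imply $a_1w=p_1u+a_2$. Thus $R=p_1u/a_2$ and $1+R=a_1w/a_2$ are both Laurent monomials. However, $R$ is not an $\X$-variable, because $u$ and $a_2$ are incompatible.
\end{ex}

We know of no such example with a skew-symmetric exchange matrix, and we expect the rule of \cite{GPSV} to hold in that generality.

\begin{conj}
If $B$ is skew-symmetric, then every nonconstant Laurent monomial $R$ for which $1+R$ is a Laurent monomial is an $\X$-variable.
\end{conj}

By Theorem \ref{test}, this is equivalent to the assertion that the numerator and denominator of every such $R$ commute.

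\end{document}
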